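\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title[Failure of Morley's theorem up to perturbation]{Failure of Morley's theorem for metric structures with perturbations}
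\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in ZFC that Morley's categoricity theorem is false up to
perturbation. For each $n<\omega$ we construct a complete countable
first order theory with a perturbation system that is categorical up to
perturbation in exactly the infinite cardinals $\le\aleph_n$, and one
that is so in exactly those $\le\beth_n$. A third example is governed by
the free subset property, and in $L$ it is categorical exactly below the
first $\omega$-Erd\H{o}s cardinal. All these classes are homogeneous,
simple and $d^p$-superstable and have complete type spaces. The same
spectra occur for complete theories of pure bounded metric spaces under
the Lipschitz distance. Finally we give a weakly minimal theory whose
$\aleph_1$-categoricity up to perturbation is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

There are two ways in which a class of metric structures can have only
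one model of a given density. The models may all be isomorphic, or they
may be isomorphic up to an error that can be made as small as one likes.
For the first kind of uniqueness Morley's theorem \cite{morley} remains
true: a countable continuous theory categorical in one uncountable
density is categorical in all of them. This is due to Ben Yaacov
\cite{bycats} and to Shelah and Usvyatsov \cite{shus}. The second kind is
the one expressed by the Lipschitz and Banach--Mazur distances. Ben
Yaacov \cite{bypert} formalised it by \emph{perturbation systems}, proved
a Ryll-Nardzewski theorem for it, and in \cite{bytopo} developed Morley
ranks for theories that are $\omega$-stable up to perturbation. Hirvonen
and Hyttinen introduced metric abstract elementary classes (MAECs) with
perturbations in \cite{hhpert}, and in \cite{hhmeas} they built a theory
of independence for the $d^p$-superstable ones.

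With ranks and independence available, the basic test question is
whether Morley's theorem itself holds up to perturbation. The best result
known to us is Hanson's \cite{hancat}. He showed that if a countable
theory is approximately categorical in one uncountable density, then all
its models of uncountable density are approximately saturated. What was
left open is whether two such models of the same density must be
approximately isomorphic.

This paper shows that they need not be, and that Morley's theorem fails.
Categoricity up to perturbation can hold in $\aleph_0$ and $\aleph_1$ and
in no other cardinal. More generally it can stop at any $\aleph_n$ and at
any $\beth_n$. If $V=L$, it can hold in exactly the cardinals below the
first $\omega$-Erd\H{o}s cardinal. So, granted the consistency of such a
cardinal, the theorem cannot be repaired by assuming categoricity at one
of the usual Hanf numbers. The examples are elementary classes and
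satisfy all the standing assumptions of \cite{hhmeas}. The failure also
occurs for a classical notion of perturbation: there is a complete theory
of bounded metric spaces, with no structure besides the metric, all of
whose models of density $\aleph_1$ are at Lipschitz distance $0$ from each
other, while this is false in every larger density.

The idea is the following. Each element of a model carries an infinite
sequence of rows of coordinates. Two models of the same size can be
matched if we give up, for each element, all but finitely many of its
rows. We define the perturbations so that giving up early is cheap if it
is done on a set that is thin in the sense of Ramsey theory. Categoricity
in $\lambda$ then depends on whether a power of $\lambda$ is a countable
union of thin sets. Categoricity that stops at $\aleph_n$ is known in
$L_{\omega_1\omega}$ from the work of Hart and Shelah \cite{hs}, but our
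construction is different, and the reason for the bound $\aleph_n$ is
Kuratowski's characterisation of these cardinals \cite{kur}.

In section~\ref{sec:pre} we fix the setting, and in
section~\ref{sec:comb} we collect the infinite combinatorics we need. In
section~\ref{sec:towers} we define the theories and in
section~\ref{sec:rank} their perturbations. Section~\ref{sec:spectra}
contains the main result, Theorem~\ref{main}. In section~\ref{sec:lip} we
transfer the examples to pure metric spaces. In the final
section~\ref{sec:wm} we show that $\aleph_1$-categoricity up to
perturbation is not absolute, even for a weakly minimal theory.

In all our examples it is the upward transfer that fails. We do not
decide whether categoricity up to perturbation always transfers
downwards, nor whether Morley's theorem holds for the Banach--Mazur
distance or for the Gromov--Hausdorff distance.

\section{Setting and prerequisites}\label{sec:pre}

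Let $T$ be a complete first order theory with infinite models in a
countable relational vocabulary. We view its models as metric structures
with the discrete metric, so that density is cardinality. Throughout,
$\lambda$ and $\mu$ are infinite cardinals.

We write $\chi_\psi$ for the characteristic function of a formula $\psi$.
A \emph{real formula} is a finite real linear combination of such
functions. We specify perturbations by real formulas, as Hanson does in
\cite{haniso}.

\begin{definition}\label{norm}
A \emph{test family} for $T$ is a countable set $\Delta$ of real formulas
containing $\chi_{x=y}$ and, for each relation symbol $R$, a positive
multiple of $\chi_R$. For a bijection $f:M\to N$ between models of $T$
let
$$
\norm{f}=\sup\{\abs{\varphi^M(a)-\varphi^N(f(a))}:\varphi\in\Delta,\
a\text{ a tuple from }M\}\in[0,\infty].
$$
We call $f$ an \emph{$\e$-isomorphism} if $\norm f\le\e$. The pair
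$(T,\Delta)$ is \emph{$\lambda$-categorical} if for all models $M,N$ of
$T$ of cardinality $\lambda$ and all $\e>0$ there is an $\e$-isomorphism
$M\to N$.
\end{definition}

Clearly $\norm{f^{-1}}=\norm f$ and $\norm{g\circ f}\le\norm g+\norm f$,
and $\norm f=0$ if and only if $f$ is an isomorphism.

\begin{remark}\label{frameworks}
This setting is a special case of each of the frameworks mentioned in the
introduction.
\begin{itemize}
\item[(i)] A test family determines quantifier free types, so it
generates a distortion system with the same distortion function
\cite[\S1]{haniso}. Since $\chi_{x=y}\in\Delta$, a correlation of
distortion $<1$ is a bijection.
\item[(ii)] For each $\e$, the triples $(M,N,f)$ with $\norm f\le\e$ form
an elementary class. The least norm of a bijection taking a realisation
of $p$ to a realisation of $q$ is therefore a lower semicontinuous metric
on each $S_n(T)$. These metrics form a perturbation system in the sense
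of \cite{bypert}, whose bijective perturbations are our
$\e$-isomorphisms.
\item[(iii)] The models of $T$, with elementary submodels and the
$\e$-isomorphisms, form a homogeneous MAEC with perturbations as in
\cite{hhpert,hhmeas}. Amalgamation holds because $\e$-isomorphisms extend
to ultrapowers. The perturbation property and completeness of type spaces
follow from (ii), since a lower semicontinuous metric on a compact space
is complete \cite[\S1]{bytopo}. If $T$ is stable, the class is simple.
\end{itemize}
\end{remark}

About the distance $d^p$ of \cite{hhmeas} we only need to know that if
some $\e$-automorphism of the monster model fixes $A$ pointwise and maps
$a$ to $b$, then the types of $a$ and $b$ over $A$ are at distance at
most $\e$. The class is \emph{$\lambda$-$d^p$-stable} if the types over
any set of size $\le\lambda$ have $d^p$-density $\le\lambda$, and
\emph{$d^p$-superstable} if this holds for all large enough $\lambda$.

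\section{Using results from partition calculus}\label{sec:comb}

In this section we look at when a power of a set is a countable union of
thin sets. The material is classical, but we prove the two lemmas in the
form in which we use them.

A \emph{box of side $w$} is a product $A_1\times\dots\times A_r$ with
$\abs{A_i}=w$ for all $i$. A set $B\subseteq X^r$ is \emph{single-valued
in direction $i$} if any two members of $B$ that agree outside coordinate
$i$ are equal. It is \emph{single-valued} if this holds for some $i$.
Such a set contains no box of side $2$. Part (i) of the next lemma is due
to Kuratowski \cite{kur}.

\begin{lemma}\label{kuratowski}
Let $1\le r<\omega$.
\begin{itemize}
\item[(i)] If $\abs X\le\aleph_{r-1}$, then $X^r$ is a countable union of
single-valued sets.
\item[(ii)] If $\abs{A_i}=\aleph_i$ for $1\le i\le r$ and
$A_1\times\dots\times A_r=\bigcup_{p<\omega}B_p$, then some $B_p$
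contains boxes of every finite side.
\end{itemize}
\end{lemma}

\begin{proof}
(i): For $r=1$ use singletons. Assume the claim for $r$ and let
$X=\omega_r$. For $\alpha<\omega_r$ write
$(\alpha+1)^r=\bigcup_{p<\omega,\,1\le i\le r}S^\alpha_{p,i}$, where
$S^\alpha_{p,i}$ is single-valued in direction $i$. For fixed $j,p,i$
consider the set of those $v\in X^{r+1}$ that belong to $S^{v_j}_{p,i}$
after coordinate $j$ is deleted. This set is single-valued. Taking $j$
with $v_j$ maximal we see that these sets cover $X^{r+1}$.

(ii): It suffices to show that for every $w:\omega\to\omega\setminus\{0\}$
some $B_p$ contains a box of side $w(p)$. For $r=1$ some $B_p$ is
infinite. For $r+1$, the induction hypothesis gives for each
$a\in A_{r+1}$ a number $p$ and a box $Q\subseteq A_1\times\dots\times A_r$
of side $w(p)$ with $Q\times\{a\}\subseteq B_p$. There are only
$\aleph_r$ pairs $(p,Q)$, so one pair works for infinitely many $a$.
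\end{proof}

\begin{fact}[Erd\H{o}s--Rado \cite{er}, Erd\H{o}s--Hajnal--Rado \cite{ehr}; see \cite{ehmr}]\label{erdosrado}
Let $1\le r<\omega$.
\begin{itemize}
\item[(i)] If $\lambda\le\beth_{r-1}$, there are $w<\omega$ and a
colouring $c:[\lambda]^r\to\omega$ with no homogeneous set of size $w$.
\item[(ii)] If $\lambda>\beth_{r-1}$, every $c:[\lambda]^r\to\omega$ has
an infinite homogeneous set.
\end{itemize}
\end{fact}

The proof of the following lemma adapts the argument of Erd\H{o}s and
Hajnal \cite{eh} on the colouring number of graphs that omit a finite
complete bipartite graph.

\begin{lemma}\label{boxfree}
Let $1\le n,w<\omega$. If $B\subseteq X^n$ contains no box of side $w$,
then $B$ is a countable union of single-valued sets.
\end{lemma}

\begin{proof}
We use induction on $n$ and, for fixed $n$, on $\abs X$. If $n=1$ or $X$
is countable, then $B$ is countable and we use singletons. So let $n\ge2$
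and let $X$ be uncountable.

For $1\le j\le n$ and $c\in X$ let $B^{j,c}\subseteq X^{n-1}$ be the
section of $B$ obtained by setting coordinate $j$ equal to $c$. If
$Q\subseteq X^{n-1}$ is a box of side $w$, then $Q\subseteq B^{j,c}$ for
fewer than $w$ elements $c$. Call $X'\subseteq X$ closed if it contains
all these $c$, for all $j$, whenever $Q\subseteq(X')^{n-1}$. Closing the
initial segments of an enumeration of $X$, we write $X$ as the union of a
continuous increasing chain of closed sets $X_\xi$ with $X_0=\emptyset$
and $\abs{X_\xi}<\abs X$. Let $\xi(c)$ be the ordinal $\xi$ with
$c\in X_{\xi+1}\setminus X_\xi$. For $v\in B$ let
$\xi(v)=\max_j\xi(v_j)$ and $J(v)=\{j:\xi(v_j)=\xi(v)\}$. It is enough to
cover each of the sets $B_J=\{v\in B:J(v)=J\}$.

Suppose $\abs J\ge2$. By the induction on $\abs X$, write
$B\cap X_{\xi+1}^n=\bigcup_{p,i}S^\xi_{p,i}$ with $S^\xi_{p,i}$
single-valued in direction $i$. Two members of $B_J$ that agree outside
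coordinate $i$ agree at some coordinate in $J$, so they have the same
value of $\xi$. Hence the sets $\{v\in B_J:v\in S^{\xi(v)}_{p,i}\}$ are
single-valued, and they cover $B_J$.

Suppose $J=\{j\}$. Since $X_{\xi(c)}$ is closed and does not contain $c$,
the set $B^{j,c}\cap X_{\xi(c)}^{n-1}$ contains no box of side $w$. By
the induction on $n$, write it as $\bigcup_{p,i}S^c_{p,i}$ with
$S^c_{p,i}$ single-valued in direction $i$. The set of those $v\in B_J$
that belong to $S^{v_j}_{p,i}$ after coordinate $j$ is deleted is
single-valued, and these sets cover $B_J$.
\end{proof}

A subset $A$ of an algebra is \emph{free} if no $a\in A$ belongs to the
subalgebra generated by $A\setminus\{a\}$. The \emph{free subset
property} $\Fr(\lambda)$ says that every algebra on $\lambda$ with
countably many finitary operations has an infinite free subset. The least
$\kappa$ with $\kappa\to(\omega)^{<\omega}_2$, if there is one, is the
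\emph{first $\omega$-Erd\H{o}s cardinal}. It is inaccessible, and the
relation $\kappa\to(\omega)^{<\omega}_2$ remains true in $L$, see
\cite{kan}.

\begin{fact}[Devlin--Paris \cite{dp}]\label{devlinparis}
If $V=L$, then $\Fr(\lambda)$ holds if and only if
$\lambda\to(\omega)^{<\omega}_2$.
\end{fact}

\section{Towers and their labels}\label{sec:towers}

In this section we define the theories. Fix $1\le r<\omega$ and let
$I=\{0,1,\dots,r\}$.

\begin{definition}
A \emph{tower} is a sequence of infinite sets $M_m$, $m<\omega$, together
with bijections $M_m\to (M_{m+1})^I$, written $x\mapsto(x_i)_{i\in I}$.
\end{definition}

By iteration, $x\in M_m$ has a \emph{component} $x_s\in M_{m+j}$ for each
$s\in I^j$, and $x\mapsto(x_s)_{s\in I^j}$ is a bijection from $M_m$ onto
$(M_{m+j})^{I^j}$. We make a tower into a structure with universe $M=M_0$
by the binary relations
$$
R_{s,t}(x,y)\iff x_s=y_t\qquad(s,t\in I^m,\ 1\le m<\omega).
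$$
Let $L_k$ consist of those $R_{s,t}$ with $m\le k$. A bijection
$g:M_k\to N_k$ \emph{induces} a bijection $f:M\to N$ by $f(x)_s=g(x_s)$
for $s\in I^k$. This $f$ is an isomorphism of the $L_k$-reducts.

The structures that come from towers are the models of a first order
theory $T_r$. Its axioms say that $M$ is infinite and that for each
$m\ge1$:
\begin{itemize}
\item[(a)] the relation between $(x,s)$ and $(y,t)$ given by
$R_{s,t}(x,y)$ is an equivalence relation on $M\times I^m$,
\item[(b)] if $M_m$ is the quotient and $x_s$ is the class of $(x,s)$,
then $x\mapsto(x_s)_{s\in I^m}$ is a bijection from $M$ onto
$(M_m)^{I^m}$,
\item[(c)] for $s,t\in I^m$, $R_{s,t}(x,y)$ is equivalent to
$\bigwedge_{i\in I}R_{si,ti}(x,y)$.
\end{itemize}

\begin{lemma}\label{theory}
\begin{itemize}
\item[(i)] Let $M\models T_r$ and $k\ge1$, and let $a,b$ be $j$-tuples with
the same quantifier free $L_k$-type over $A\subseteq M$. Then some
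permutation of $M_k$ that moves at most $2j(r+1)^k$ points induces a
map fixing $A$ pointwise and taking $a$ to $b$.
\item[(ii)] $T_r$ is complete and stable.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $A_k\subseteq M_k$ be the set of components of elements of $A$.
By assumption, the identity on $A_k$ together with the map sending each
component of $a$ in $M_k$ to the corresponding component of $b$ is a
well-defined injection. Extend it to a permutation that moves only
components of $a$ and $b$.

(ii): In a tower all the sets $M_k$ have the same cardinality. So any two
countable models have isomorphic $L_k$-reducts for every $k$, and $T_r$
is complete. By (i) there are at most $\abs A+\aleph_0$ complete
$L_k$-types over any set $A$, so every formula is stable.
\end{proof}

An \emph{array} is a sequence $y=(y(m))_{m<\omega}$ whose \emph{rows} are
$r$-tuples $y(m)=(y(m,1),\dots,y(m,r))$. Thus $(\lambda^r)^\omega$ is the
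set of arrays with entries in $\lambda$.

\begin{definition}
The \emph{label} of $x\in M$ is the array $\ell(x)$ with
$$
\ell(x)(m,i)=x_{0^mi}\in M_{m+1}\qquad(m<\omega,\ 1\le i\le r),
$$
where $0^m$ is the sequence of $m$ zeros.
\end{definition}

Note that the rows of $\ell(x)$ with index $\ge k$ depend only on
$x_{0^k}$. The set of labels of a model can be prescribed rather freely:

\begin{lemma}\label{prescribe}
Suppose $Z\subseteq(\lambda^r)^\omega$ has cardinality $\lambda$ and is
closed under deleting the first row and under adding any first row from
$\lambda^r$. Then $T_r$ has a model of cardinality $\lambda$ whose set of
labels is $Z$, up to a bijective renaming of the entries.
\end{lemma}

\begin{proof}
Fix a bijection $\iota:\lambda\to Z$ and let $M_m=Z$ for all $m$. For
$z\in Z$ let $z_0$ be $z$ with its first row deleted, and let
$z_i=\iota(z(0,i))$ for $1\le i\le r$. This is a bijection $Z\to Z^I$,
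and $\ell(z)(m,i)=\iota(z(m,i))$.
\end{proof}

\section{Measuring sets of labels}\label{sec:rank}

In this section we define a rank for sets of arrays and use it to define
the perturbations.

A map $e$ between sets of arrays is \emph{$n$-faithful} if for all $y,y'$
in its domain, all $m<n$ and all $i,i'$,
$$
y(m,i)=y'(m,i')\iff e(y)(m,i)=e(y')(m,i').
$$
So only entries in rows of the same index are compared. We use the same
term for maps from or into models, reading off the entries of an element
from its label. A composition of $n$-faithful maps is $n$-faithful, and
an isomorphism of $L_k$-reducts is $k$-faithful.

\begin{definition}\label{ramsey}
Let $H_n$, $1\le n<\omega$, be finite sets of arrays. We say that $Y$
\emph{contains} $H_n$ if there is an $n$-faithful map $H_n\to Y$. We call
$H=(H_n)_{n\ge1}$ a \emph{Ramsey sequence} if for all $n\ge1$:
\begin{itemize}
\item[(R1)] for each $m<n$, the set $\{y(m):y\in H_n\}$ has at least
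$(n+1)!$ elements,
\item[(R2)] whenever $H_{n+1}$ is split into two parts, one of them
contains $H_n$.
\end{itemize}
The \emph{rank} $\rk(Y)\le\omega$ is the supremum of the $n$ such that
$Y$ contains $H_n$, and $0$ if there is no such $n$.
\end{definition}

Here $Y$ is a set of arrays or a subset of a model, and in the latter
case $\rk(Y)=\rk(\ell(Y))$. By (R2),
\begin{equation}\label{split}
\text{if }Y_0\cup Y_1\text{ contains }H_{n+1},\text{ then }Y_0\text{ or }Y_1\text{ contains }H_n.
\end{equation}
In particular, $Y$ contains $H_n$ if and only if $\rk(Y)\ge n$, and a
finite union of sets of finite rank has finite rank.

\begin{example}\label{three}
We will use three Ramsey sequences. In each of them $w_n\ge(n+1)!+r$ are
natural numbers, and $w_{n+1}$ is chosen so large that (R2) holds. This is
possible by the finite Ramsey theorem in (b) and by its product version in
(a) and (c). An array is \emph{constant} if all its rows are equal.
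\begin{itemize}
\item[(a)] \emph{Boxes.} $H_n$ consists of the constant arrays whose row
lies in $V_1\times\dots\times V_r$, where the $V_i$ are disjoint sets of
size $w_n$.
\item[(b)] \emph{Cliques.} $H_n$ consists of the constant arrays whose
row is a strictly increasing $r$-tuple from $\{1,\dots,w_n\}$.
\item[(c)] \emph{Products.} Here $r=1$, and $H_n$ consists of the
sequences whose first $n$ entries are in $\{1,\dots,w_n\}$ and whose other
entries are $0$. So $Y$ contains $H_n$ if and only if
$\{y\rest n:y\in Y\}$ contains a box of side $w_n$.
\end{itemize}
\end{example}

Fix a Ramsey sequence $H$. By (R1) a set of $p$ elements has rank at most
$p$. Also, ``$\{x^1,\dots,x^p\}$ contains $H_n$'' is a quantifier free
$L_n$-formula. Thus any function of $\rk\{x^1,\dots,x^p\}$ is a real
formula.

\begin{definition}\label{delta}
The test family $\Delta_H$ for $T_r$ consists of $\chi_{x=y}$ and the
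real formulas
$$
\tfrac1m\chi_{R_{s,t}}\quad(s,t\in I^m,\ m\ge1),\qquad
\log\bigl(1+\rk\{x^1,\dots,x^p\}\bigr)\quad(p\ge1).
$$
\end{definition}

The formulas $\frac1m\chi_{R_{s,t}}$ alone would give perturbation by
finite sublanguages as in \cite[\S1]{bypert}, and with it $T_r$ would be
categorical in every $\lambda$. The rank formulas add the demand that the
rank of every finite set is preserved up to a factor close to $1$. All our
maps of small norm come from the next lemma.

\begin{lemma}\label{small}
Let $k\ge1$ and let $f:M\to N$ be an isomorphism of the $L_k$-reducts.
Suppose that for every $n>k$ there is $X\subseteq M$ such that neither $X$
nor $f(X)$ contains $H_n$ and $f\rest(M\setminus X)$ is $n$-faithful. Then
$\norm f\le1/(k+1)$.
\end{lemma}

\begin{proof}
The formulas $\frac1m\chi_{R_{s,t}}$ are preserved for $m\le k$ and change
by at most $1/(k+1)$ for $m>k$. Let $F\subseteq M$ be finite, $a=\rk(F)$
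and $b=\rk(f(F))$, and suppose $a\ne b$. The assumptions hold also for
$f^{-1}$, so we may assume $a>b$. As $f$ is $k$-faithful,
$b\ge\min(a,k)$, and hence $b\ge k$.

Suppose $a\ge b+2$. Let $n=b+1>k$ and take $X$ for this $n$. Now $F$
contains $H_{n+1}$ and $F\cap X$ does not contain $H_n$, so by
\eqref{split} $F\setminus X$ contains $H_n$. Then so does $f(F)$, which
contradicts $b<n$. Thus $a=b+1$ and
\[
\log(1+a)-\log(1+b)\le\frac1{b+1}\le\frac1{k+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{stable}
The class of models of $T_r$ with the perturbations given by $\Delta_H$
is $\lambda$-$d^p$-stable for every $\lambda$. Thus it is a homogeneous
MAEC with perturbations that is simple and $d^p$-superstable and has
complete type spaces.
\end{proposition}

\begin{proof}
Let $M$ be the monster model and $A\subseteq M$. Given $j<\omega$ and
$\e>0$, choose $k\ge1$ with $1/(k+1)\le\e$ and $(k+2)!>2j(r+1)^k$. There
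are at most $\abs A+\aleph_0$ quantifier free $L_k$-types of $j$-tuples
over $A$. So it suffices to show that if $a$ and $b$ have the same such
type, then some $\e$-automorphism fixes $A$ pointwise and maps $a$ to $b$.

Let $g$ be the permutation of $M_k$ from Lemma~\ref{theory}(i), $S$ the set
of points it moves and $f$ the induced map. Let
$X=\{x\in M:x_{0^k}\in S\}$. Then $f(X)=X$. Row $k$ of the labels takes at
most $\abs S$ values on $X$, so by (R1) $X$ does not contain $H_n$ for any
$n>k$. Outside $X$ the map $f$ does not change the rows with index
$\ge k$. As $f$ is $k$-faithful, it is $n$-faithful on $M\setminus X$ for
every $n$. By Lemma~\ref{small}, $\norm f\le\e$. The last claim follows
from Lemma~\ref{theory}(ii) and Remark~\ref{frameworks}(iii).
\end{proof}

\section{Finding the categoricity spectra}\label{sec:spectra}

In this section we reduce categoricity to covering sets of arrays by
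countably many sets of finite rank. We then apply the results of
section~\ref{sec:comb}.

\begin{lemma}\label{positive}
Suppose that for every $k\ge1$ we can write
$(\lambda^r)^\omega=\bigcup_{i<\omega}B_i$, where each $B_i$ has finite
rank and membership in $B_i$ depends only on finitely many rows, all with
index $\ge k$. Then $(T_r,\Delta_H)$ is $\lambda$-categorical.
\end{lemma}

\begin{proof}
Let $M$ and $N$ be models of cardinality $\lambda$ and let $k\ge1$. We
find $f:M\to N$ with $\norm f\le1/(k+1)$. By renaming we may assume that
$M_m=N_m=\lambda$ as sets for all $m$, so that all labels lie in
$(\lambda^r)^\omega$.

Take the sets $B_i$ for $k$. Choose $k<n_0<n_1<\cdots$ so that
$B_0,\dots,B_i$ depend only on the rows with index in $[k,n_i)$ and
\begin{equation}\label{ni}
\rk(B_0\cup\dots\cup B_i)<n_i.
\end{equation}
The sets $C_i=B_i\setminus\bigcup_{j<i}B_j$ partition
$(\lambda^r)^\omega$. There is $D_i\subseteq(\lambda^r)^{[k,n_i)}$ such
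that $C_i$ is the set of arrays whose restriction to $[k,n_i)$ is in
$D_i$.

For $n>k$ define $\theta^M_n:M_k\to(\lambda^r)^{[k,n)}\times\lambda$ by
$$
\theta^M_n(u)=\Bigl(\bigl(u_{0^{m-k}1},\dots,u_{0^{m-k}r}\bigr)_{k\le m<n},\ u_{0^{n-k}}\Bigr).
$$
This is a bijection, because it is obtained by splitting $u$ into its
components, then splitting the component with index $0$, and so on,
$n-k$ times. For $x\in M$, the first coordinate of $\theta^M_n(x_{0^k})$
is the restriction of $\ell(x)$ to $[k,n)$. Let
$U^M_i=(\theta^M_{n_i})^{-1}(D_i\times\lambda)$. Then $x_{0^k}\in U^M_i$
if and only if $\ell(x)\in C_i$. Every element of $M_k$ has the form
$x_{0^k}$, so the sets $U_i^M$ partition $M_k$. Define $\theta^N_n$ and
$U^N_i$ in the same way.

Let $g:M_k\to N_k$ be the bijection that maps each $U_i^M$ onto $U_i^N$
by $(\theta^N_{n_i})^{-1}\circ\theta^M_{n_i}$, and let $f:M\to N$ be
induced by $g$. Then $f$ is an isomorphism of the $L_k$-reducts. Since
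$f(x)_{0^k}=g(x_{0^k})$, we have:
\begin{itemize}
\item[(*)] if $\ell(x)\in C_i$, then $\ell(f(x))$ and $\ell(x)$ agree on
$[k,n_i)$, and in particular $\ell(f(x))\in C_i$.
\end{itemize}

Now let $n>k$. Put $C=\bigcup\{C_i:n_i\le n\}$ and
$X=\{x\in M:\ell(x)\in C\}$. By \eqref{ni}, $\rk(C)<n$. By (*) the labels
of both $X$ and $f(X)$ lie in $C$, so neither set contains $H_n$. If
$x\notin X$, then by (*) $f$ does not change the rows of $\ell(x)$ with
index in $[k,n)$. As $f$ is $k$-faithful, it is $n$-faithful on
$M\setminus X$. By Lemma~\ref{small}, $\norm f\le1/(k+1)$.
\end{proof}

\begin{lemma}\label{negative}
Suppose some $Y\subseteq(\lambda^r)^\omega$ with $\abs Y\le\lambda$ is not
a countable union of sets of finite rank. Then $T_r$ has models $M$ and
$N$ of cardinality $\lambda$ such that $\norm f=\infty$ for every
bijection $f:M\to N$.
\end{lemma}

\begin{proof}
For $d<\omega$ let $Z_d\subseteq(\lambda^r)^\omega$ consist of the arrays
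whose rows with index $\ge d$ are all $(0,\dots,0)$. By (R1),
$\rk(Z_d)\le d$. Let $Z=\bigcup_dZ_d$, and let $Z'$ be the closure of
$Y\cup Z$ under deleting and adding a first row. Both sets have
cardinality $\lambda$. Let $N$ and $M$ be the models that
Lemma~\ref{prescribe} gives for $Z$ and $Z'$, respectively. Then $N$ is a
countable union of sets of finite rank and $M$ is not.

Suppose $f:M\to N$ is a bijection and $\norm f=c<\infty$. Then
$1+\rk(F)\le e^c(1+\rk(f(F)))$ for all finite $F\subseteq M$. The rank of
a set is the supremum of the ranks of its finite subsets, so preimages of
sets of finite rank have finite rank. Hence $M$ is a countable union of
such sets, a contradiction.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $1\le r<\omega$ and let $H$ be one of the Ramsey sequences of
Example~\ref{three}.
\begin{itemize}
\item[(i)] For boxes, $(T_r,\Delta_H)$ is $\lambda$-categorical if and
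only if $\lambda\le\aleph_{r-1}$.
\item[(ii)] For cliques, $(T_r,\Delta_H)$ is $\lambda$-categorical if and
only if $\lambda\le\beth_{r-1}$.
\item[(iii)] For products, $(T_1,\Delta_H)$ is $\lambda$-categorical if
$\Fr(\lambda)$ fails. If $\Fr(\mu)$ holds, it is not
$\lambda$-categorical for any $\lambda\ge\mu^{\aleph_0}$.
\end{itemize}
In each of the negative cases there are two models of cardinality
$\lambda$ that are not $\e$-isomorphic for any $\e<\infty$.
\end{thm}

\begin{proof}
In each case we check the assumption of Lemma~\ref{positive} for a given
$k\ge1$, and then that of Lemma~\ref{negative}.

(i): Let $\lambda\le\aleph_{r-1}$. By Lemma~\ref{kuratowski}(i),
$\lambda^r=\bigcup_iS_i$ with each $S_i$ single-valued. Let
$B_i=\{y:y(k)\in S_i\}$. If $B_i$ contained $H_{k+1}$, then row $k$ would
give a box of side $w_{k+1}\ge2$ in $S_i$. So $\rk(B_i)\le k$.

Let $\lambda\ge\aleph_r$. Choose disjoint $A_1,\dots,A_r\subseteq\lambda$
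with $\abs{A_i}=\aleph_i$, and let $Y$ be the set of constant arrays with
row in $A_1\times\dots\times A_r$. If $Y$ is split into countably many
parts, then by Lemma~\ref{kuratowski}(ii) one part contains every $H_n$.

(ii): Let $\lambda\le\beth_{r-1}$ and take $c$ and $w$ from
Fact~\ref{erdosrado}(i). Let $B_0$ be the set of arrays with a repetition
in row $k$. Let $B_{i+1}$ be the set of arrays whose row $k$ lists an
$r$-element set of colour $i$. For $n>k$, an $n$-faithful map on $H_n$
acts on row $k$ by an injection $\{1,\dots,w_n\}\to\lambda$. So its range
cannot lie in $B_0$, and if it lies in $B_{i+1}$, then the range of the
injection is homogeneous for $c$ and $w_n<w$. Thus all the $B_i$ have
finite rank.

Let $\lambda>\beth_{r-1}$ and let $Y$ be the set of constant arrays whose
row is a strictly increasing tuple from $\lambda$. If $Y$ is split into
countably many parts, then by Fact~\ref{erdosrado}(ii) one part contains
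every $H_n$.

(iii): Fix an algebra on $\lambda$ with countably many operations and no
infinite free subset. For each term $t$ and all distinct
$m,m_1,\dots,m_p\ge k$ consider the set
$$
\{y\in\lambda^\omega:y(m)=t(y(m_1),\dots,y(m_p))\}.
$$
These countably many sets cover $\lambda^\omega$, since the sequence
$(y(m))_{m\ge k}$ either has a repetition or lists an infinite set, which
is not free. If $n>m,m_1,\dots,m_p$, then the restrictions to $n$ of the
members of the displayed set form a single-valued set. So the displayed
set does not contain $H_n$.

Assume $\Fr(\mu)$ and $\lambda\ge\mu^{\aleph_0}$, and let $Y=\mu^\omega$.
Suppose $Y=\bigcup_iY_i$ with $\rk(Y_i)<n_i$, where $2\le n_i<\omega$. The
set $\{y\rest n_i:y\in Y_i\}$ contains no box of side $w_{n_i}$, so by
Lemma~\ref{boxfree} it is a countable union of single-valued sets. For
each of these choose a function $\mu^{n_i-1}\to\mu$ that on it computes one
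coordinate from the others. Together these functions form an algebra on
$\mu$. Let $y\in\mu^\omega$ list an infinite free subset without
repetitions. Then $y$ is in no $Y_i$, a contradiction.
\end{proof}

Taking $r=2$ in (i) and using Proposition~\ref{stable} we get:

\begin{corollary}\label{morleyfails}
There is a complete countable first order theory with a perturbation
system that is categorical up to perturbation in $\aleph_0$ and $\aleph_1$
and in no larger cardinal. Its models form a simple, $d^p$-superstable,
homogeneous MAEC with perturbations that has complete type spaces.
\end{corollary}

\begin{corollary}\label{erdos}
Assume $V=L$ and let $H$ be the sequence of products. Then
$(T_1,\Delta_H)$ is $\lambda$-categorical for exactly those $\lambda$ that
are below the first $\omega$-Erd\H{o}s cardinal, and for all $\lambda$ if
there is no such cardinal.
\end{corollary}

\begin{proof}
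Use Theorem~\ref{main}(iii) and Fact~\ref{devlinparis}. The first
$\omega$-Erd\H{o}s cardinal $\kappa$ is inaccessible, so
$\kappa^{\aleph_0}=\kappa$.
\end{proof}

\section{Example: metric spaces with the Lipschitz distance}\label{sec:lip}

The perturbations used so far were made for the purpose. In this section
we show that any test family can be imitated by the Lipschitz distance of
pure metric spaces. Two metric spaces are at \emph{Lipschitz distance $0$}
if for every $\delta>0$ there is a bijection $F$ between them such that
$F$ and $F^{-1}$ are $(1+\delta)$-Lipschitz. We use continuous logic as in
\cite{bbhu}, so models are complete.

Let $T$ and $\Delta$ be as in section~\ref{sec:pre}. Consider the real
formulas $\min(1,\abs{\varphi-q})$ for $\varphi\in\Delta$ and $q\in\Q$.
Adding dummy variables and inserting the formula $0$ where needed, we list
them as $P_n(x^1,\dots,x^n)$, $n\ge1$, with $P_1=0$. For every bijection
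$f:M\to N$,
\begin{equation}\label{pn}
\sup\{\abs{P_n(v)-P_n(f(v))}:n\ge1,\ v\in M^n\}=\min(1,\norm f).
\end{equation}

For $M\models T$ let $X(M)$ be the disjoint union of a point $*$ and the
\emph{levels} $M^n$, $n\ge1$. Let $h(*)=0$ and
$$
h(v)=4^{-n}(1+P_n(v))\in[4^{-n},2\cdot4^{-n}]\qquad(v\in M^n).
$$
For $v\in M^{n+1}$, $n\ge1$, let $\alpha(v)$ and $\beta(v)$ be $v$ with its
last and its first coordinate deleted, respectively. For $u\in M^n$ and
$v\in M^{n+1}$ let
$$
b(u,v)=b(v,u)=4^{-n-2}\bigl(\chi_{u=\alpha(v)}+2\chi_{u=\beta(v)}\bigr),
$$
and let $b=0$ for all other pairs. Then $0\le b(u,v)\le\min(h(u),h(v))$.
For distinct $u,v\in X(M)$ define
$$
d(u,v)=h(u)+h(v)-b(u,v).
$$
For distinct $u,v,z$ we have $d(u,z)\ge h(u)$ and $d(z,v)\ge h(v)$, so the
triangle inequality holds. Also $d(u,*)=h(u)$. It follows that $X(M)$ is a
complete bounded metric space of density $\abs M$ and that $*$ is its only
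non-isolated point.

\begin{lemma}\label{elementary}
The spaces isometric to some $X(M)$, $M\models T$, are exactly the models
of a complete continuous theory of pure metric spaces.
\end{lemma}

\begin{proof}
For any ultrafilter $U$, the metric ultrapower $X(M)^U$ is isometric to
$X(M^U)$. Indeed, along $U$ a family of points either stays in one level or
tends to $*$, and between two given levels $d$ is a real formula of $T$.
By the Keisler--Shelah theorem all the $X(M)$ therefore have the same
theory. Every model of this theory embeds elementarily in an ultrapower of
$X(M)$. So it remains to show that each $Y\preccurlyeq X(M)$ has the form
$X(M')$ with $M'\preccurlyeq M$.

We have $h=1/4$ on the first level and $h<1/4$ elsewhere. For each $u$ there
is $v\ne u$ in the first level with $b(u,v)=0$. Hence
$h(u)=\sup_vd(u,v)-1/4$, and $h$ is given by a formula. As $\inf h=0$ and
$Y$ is complete, $*\in Y$.

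Call a relation on $X(M)$ \emph{sharp} if its characteristic function is
given by a formula. Sharp relations are closed under Boolean operations
and quantifiers. The intervals $[4^{-n},2\cdot4^{-n}]$ are separated, so
each level is sharp. On a given level, or pair of levels, $h$ and $d$ take
finitely many values. Hence equality on $M^n$, the sets
$\{v\in M^n:P_n(v)=q\}$ and the graphs of $\alpha$ and $\beta$ on $M^{n+1}$
are sharp. The coordinate maps $M^n\to M$ are compositions of $\alpha$ and
$\beta$, so their graphs are sharp. Each relation symbol of $T$ can be read
off from some $P_n$, so every first order formula defines a sharp relation
on the first level $M$.

If a sharp condition with parameters in $Y$ has a solution in $X(M)$, it
has one in $Y$. So $M'=Y\cap M$ is an elementary submodel of $M$ by the
Tarski--Vaught test, and $Y\cap M^n=(M')^n$ for all $n$. Thus $Y=X(M')$.
\end{proof}

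\begin{lemma}\label{lipschitz}
Let $M,N\models T$ and $0<\delta<1/80$.
\begin{itemize}
\item[(i)] If there is a $\delta$-isomorphism $M\to N$, then there is a
bijection $F:X(M)\to X(N)$ such that $F$ and $F^{-1}$ are
$(1+2\delta)$-Lipschitz.
\item[(ii)] If $F:X(M)\to X(N)$ is a bijection such that $F$ and $F^{-1}$
are $(1+\delta)$-Lipschitz, then there is a $2\delta$-isomorphism
$M\to N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Let $F$ fix $*$ and apply the $\delta$-isomorphism coordinatewise on
each level. It preserves $b$, and $\abs{h(F(v))-h(v)}\le\delta h(v)$ by
\eqref{pn}. So for $u\neq v$,
$$
\abs{d(F(u),F(v))-d(u,v)}\le\delta(h(u)+h(v))\le2\delta\,d(u,v).
$$
The same holds for $F^{-1}$.

(ii): We have $\abs{d(F(u),F(v))-d(u,v)}\le\delta\,d(u,v)$ for all $u,v$.
As $F$ is a homeomorphism, $F(*)=*$, and so
$\abs{h(F(v))-h(v)}\le\delta h(v)$. Hence $F$ maps each $M^n$ onto $N^n$,
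and $\abs{P_n(F(v))-P_n(v)}\le2\delta$ for $v\in M^n$. For $u\in M^n$ and
$v\in M^{n+1}$ we get
$$
\abs{b(F(u),F(v))-b(u,v)}\le2\delta(h(u)+h(v))\le5\delta\cdot4^{-n}<4^{-n-2}.
$$
Both values of $b$ are multiples of $4^{-n-2}$, so they are equal. Thus $F$
commutes with $\alpha$ and $\beta$, and hence with the coordinate maps. So
on every level $F$ acts coordinatewise as $f=F\rest M$, and
$\norm f\le2\delta$ by \eqref{pn}.
\end{proof}

The two lemmas together give:

\begin{thm}\label{liptheorem}
For every $T$ and every test family $\Delta$ there is a complete
continuous theory $T^*$ of pure bounded metric spaces such that for all
$\lambda$ the following are equivalent:
\begin{itemize}
\item[(i)] $(T,\Delta)$ is $\lambda$-categorical,
\item[(ii)] any two models of $T^*$ of density $\lambda$ are at Lipschitz
distance $0$.
\end{itemize}
\end{thm}

\begin{corollary}
All the spectra of Theorem~\ref{main} and Corollary~\ref{erdos} occur for
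complete theories of bounded metric spaces with the Lipschitz distance. In
particular, Morley's theorem fails for the Lipschitz distance.
\end{corollary}

\section{Example: a weakly minimal class}\label{sec:wm}

Without perturbations the theories $T_r$ are not superstable. We finish
with an example showing that even for weakly minimal theories Morley's
theorem up to perturbation cannot be proved in ZFC.

Let $K=\prod_{n\ge1}\Z/2\Z$, let $e_n\in K$ be the unit vectors and let $D$
be the countable subgroup they generate. For $A\subseteq K$ we write
$A\rest n$ for the projection of $A$ to the first $n$ coordinates, and
similarly for elements. Consider nonempty sets $M$ with an action of $D$
and a map $c:M\to K$ such that $c(d+x)=d+c(x)$. We present them in the
vocabulary with unary predicates $U_n=\{x:c(x)(n)=1\}$ and the graphs $S_n$
of the maps $x\mapsto e_n+x$. They are the models of a theory $T'$.

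The reduct of a model to the symbols with index $\le n$ is a disjoint
union of infinitely many copies of one structure with $2^n$ elements, so
$T'$ is complete. If $x$ and $y$ lie outside a submodel and $c(x)=c(y)$,
then exchanging their orbits is an automorphism over the submodel. So there
are at most $2^{\aleph_0}$ non-algebraic $1$-types over any model, and $T'$
is weakly minimal.

Let $\Delta'$ consist of $\chi_{x=y}$ and, for all $n,p\ge1$, the real
formulas
$$
\tfrac1n\chi_{U_n},\qquad\tfrac1n\chi_{S_n},\qquad
\tfrac1n\log_2\abs{\{c(x^1)\rest n,\dots,c(x^p)\rest n\}}.
$$

\begin{thm}\label{independence}
\begin{itemize}
\item[(i)] $(T',\Delta')$ is not $\lambda$-categorical for any
$\lambda\ge2^{\aleph_0}$.
\item[(ii)] Under Martin's axiom, $(T',\Delta')$ is $\lambda$-categorical
whenever $\aleph_1\le\lambda<2^{\aleph_0}$.
\end{itemize}
In particular, the $\aleph_1$-categoricity of $(T',\Delta')$ is independent
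of ZFC.
\end{thm}

\begin{proof}
(i): Take models $M$ and $N$ of cardinality $\lambda$ with $c(M)=D$ and
$c(N)=K$. Suppose $f:M\to N$ is a $\frac12$-isomorphism. For $d\in D$ let
$A_d=\{c(f(x)):c(x)=d\}$. The formulas of the third kind vanish on tuples
on which $c$ is constant. Hence $\abs{A_d\rest n}\le2^{n/2}$ for all $n$,
and $A_d$ has Haar measure $0$. But $K=\bigcup_{d\in D}A_d$, a
contradiction.

(ii): We use a variant of the usual forcing for covering a set of reals by
a slalom. Fix $\e>0$. Call a subgroup $G\le K$ \emph{thin} if
$\dim(G\rest n)\le\e n$ for all $n$. Let $\mathbb P$ be the set of finite
thin subgroups, ordered by reverse inclusion.

Among uncountably many conditions there are two, $G$ and $G'$, with the same
dimension $j$ and with $G\rest n=G'\rest n$ for $n=\lceil2j/\e\rceil$. Then
$(G+G')\rest m=G\rest m$ for $m\le n$, and $\dim(G+G')\le2j\le\e m$ for
$m\ge n$. So $G+G'$ is thin, and $\mathbb P$ is ccc. Next let $a\in K$ and
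let $G\in\mathbb P$ have dimension $j$. Choose $a'\in a+D$ that vanishes on
the first $\lceil(j+1)/\e\rceil$ coordinates. By the same computation $G$
and $a'$ generate a thin group. So the conditions that meet $a+D$ are
dense.

Let $M$ and $N$ be models of cardinality $\lambda$. As $\lambda$ is
uncountable, each has $\lambda$ orbits. Let $x_\xi\in M$ and $y_\xi\in N$,
$\xi<\lambda$, be representatives of the orbits. By Martin's axiom, the
union of some filter in $\mathbb P$ is a thin group $G$ that meets every
coset $c(x_\xi)+c(y_\xi)+D$. Moving each $y_\xi$ within its orbit, we may
assume $c(x_\xi)+c(y_\xi)\in G$. The actions are free, so
$f(d+x_\xi)=d+y_\xi$ defines a bijection $M\to N$. It preserves every
$S_n$, and $c(x)+c(f(x))\in G$ for all $x\in M$.

If $1/n>\e$, then $G\rest n=0$, so $f$ preserves $U_n$. For finite
nonempty $F\subseteq M$ and any $n$, the sizes of $c(F)\rest n$ and
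$c(f(F))\rest n$ differ by a factor of at most
$\abs{G\rest n}\le2^{\e n}$. Thus $\norm f\le\e$.

Finally, $\aleph_1$-categoricity fails under the continuum hypothesis by
(i), and it holds under Martin's axiom with $2^{\aleph_0}>\aleph_1$ by
(ii).
\end{proof}

By Theorem~\ref{liptheorem}, the same independence holds for a complete
theory of bounded metric spaces with the Lipschitz distance.

\begin{thebibliography}{99}

\bibitem{bycats} I. Ben Yaacov, \emph{Uncountable dense categoricity in
cats}, J. Symbolic Logic 70 (2005), 829--860.

\bibitem{bypert} I. Ben Yaacov, \emph{On perturbations of continuous
structures}, J. Math. Log. 8 (2008), 225--249.

\bibitem{bytopo} I. Ben Yaacov, \emph{Topometric spaces and perturbations
of metric structures}, Log. Anal. 1 (2008), 235--272.

\bibitem{bbhu} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov,
\emph{Model theory for metric structures}, in: Model theory with
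applications to algebra and analysis, vol.~2, London Math. Soc. Lecture
Note Ser. 350, Cambridge University Press, 2008, 315--427.

\bibitem{dp} K. Devlin and J. Paris, \emph{More on the free subset
problem}, Ann. Math. Logic 5 (1973), 327--336.

\bibitem{eh} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of
graphs and set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.

\bibitem{ehmr} P. Erd\H{o}s, A. Hajnal, A. M\'at\'e and R. Rado,
\emph{Combinatorial set theory: partition relations for cardinals},
North-Holland, 1984.

\bibitem{ehr} P. Erd\H{o}s, A. Hajnal and R. Rado, \emph{Partition
relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965),
93--196.

\bibitem{er} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set
theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{haniso} J. Hanson, \emph{Approximate isomorphism of metric
structures}, arXiv:2011.00588.

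\bibitem{hancat} J. Hanson, \emph{Approximate categoricity in continuous
logic}, arXiv:2011.00589.

\bibitem{hs} B. Hart and S. Shelah, \emph{Categoricity over $P$ for first
order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at
$\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J.
Math. 70 (1990), 219--235.

\bibitem{hhpert} \AA. Hirvonen and T. Hyttinen, \emph{Metric abstract
elementary classes with perturbations}, Fund. Math. 217 (2012), 123--170.

\bibitem{hhmeas} \AA. Hirvonen and T. Hyttinen, \emph{Measuring dependence
in metric abstract elementary classes with perturbations},
arXiv:1311.3806.

\bibitem{kan} A. Kanamori, \emph{The higher infinite}, 2nd ed., Springer,
2003.

\bibitem{kur} C. Kuratowski, \emph{Sur une caract\'erisation des alephs},
Fund. Math. 38 (1951), 14--17.

\bibitem{morley} M. Morley, \emph{Categoricity in power}, Trans. Amer.
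Math. Soc. 114 (1965), 514--538.

\bibitem{shus} S. Shelah and A. Usvyatsov, \emph{Model theoretic stability
and categoricity for complete metric spaces}, Israel J. Math. 182 (2011),
157--198.

\end{thebibliography}

\end{document}
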